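\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A Kneser theorem for restricted sumsets]{A Kneser theorem for the restricted sumsets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $n$ elements in an arbitrary abelian group, let $2\leq k\leq n/2$, and let $H$ be the stabilizer of the set $k^\wedge A$ of sums of $k$ distinct elements of $A$. We prove that, uniformly as $n\to\infty$,
$$
|k^\wedge A|\geq k(n-k)-\max\{(k-1)|H|,\,L\}-o(kn),
$$
where $L$ is the largest number of elements of $A$ having the same double. We also determine the least possible value of $|k^\wedge A|$, up to a factor $1+o(1)$, in every finite abelian group and for every $k$.
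\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an abelian group. The stabilizer of a finite non-empty set $X\subseteq G$ is the finite subgroup $\Stab(X)=\{g:\,X+g=X\}$. Kneser's theorem \cite{Kn} states that finite non-empty sets $X_1,\ldots,X_k\subseteq G$ satisfy
\begin{equation}\label{Kneser}
|X_1+\cdots+X_k|\geq\sum_{i=1}^k|X_i+U|-(k-1)|U|,
\end{equation}
where $U=\Stab(X_1+\cdots+X_k)$. In particular, the $k$-fold sumset $kA=A+\cdots+A$ has at least $k|A|-(k-1)|\Stab(kA)|$ elements. Kneser's theorem contains the Cauchy--Davenport theorem, and it is the key to finding the least size of a sumset in a finite abelian group \cite{EKP}.

Now let $|A|=n$, and let $k^\wedge A$ be the set of all sums of $k$ distinct elements of $A$. Passing to complements in $A$, we may assume that $k\leq n/2$. Dias da Silva and Hamidoune \cite{DH} settled the Erd\H os--Heilbronn conjecture by proving
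\begin{equation}\label{DP}
|k^\wedge A|\geq\min\{p(G),\,k(n-k)+1\}
\end{equation}
for groups of prime order. Here $p(G)$ is the least prime dividing $|G|$. K\'arolyi \cite{Ka} extended the case $k=2$ to all finite abelian groups, and Du and Pan \cite{DuP} did so for every $k$. However, once $n\geq p(G)+k$, the bound (\ref{DP}) is weaker than the trivial bound $n-k+1$. One would like to know that $k^\wedge A$ can be small only when it is periodic. The absence of such a Kneser theorem is an obstacle to finding the least size of $k^\wedge A$, as Bajnok \cite{Ba} points out.

For $k=2$, Wang \cite{Wa} recently proved a conjecture of Lev: either $2^\wedge A=2A$, or $|2^\wedge A|\geq 2n-|G[2]|-2$, where $G[2]=\{x:\,2x=0\}$. For general $k$ there is the theorem of DeVos, Goddyn and Mohar \cite{DGM}. If $T$ is the set of sums of $k$ terms of a finite sequence of length at least $k$, if $U=\Stab(T)$, and if $\mu_Q$ terms lie in the coset $Q$ of $U$, then
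\begin{equation}\label{DGM}
|T|\geq|U|\Big(1-k+\sum_{Q\in G/U}\min\{k,\mu_Q\}\Big).
\end{equation}
When $k^\wedge A$ has trivial stabilizer, this again gives only $n-k+1$. For the set of subset sums of all lengths, a quadratic bound under the hypothesis of a trivial stabilizer was found by DeVos, Goddyn, Mohar and \v S\'amal \cite{DGMS}, and Griffiths \cite{Gr} made it asymptotically sharp. For conditions under which $k^\wedge A=G$, see \cite{Le}, \cite{HR} and their references.

In this paper we prove an asymptotically sharp Kneser theorem for restricted sums, for all $k$ and all abelian groups. Put
$$
L(A)=\max_{x\in G}|\{a\in A:\,2a=x\}|\leq\min\{n,|G[2]|\}.
$$

\begin{theorem}\label{T1}
For every $\varepsilon>0$ there is an $n_0$ with the following property. Let $A$ be a set of $n\geq n_0$ elements in an abelian group, let $2\leq k\leq n/2$, and let $H=\Stab(k^\wedge A)$. Then
\begin{equation}\label{main}
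|k^\wedge A|\geq k(n-k)-\max\{(k-1)|H|,\,L(A)\}-\varepsilon kn.
\end{equation}
\end{theorem}

Thus, in a group of odd order, $|k^\wedge A|\leq(1-\delta)k(n-k)$ forces $k^\wedge A$ to be a union of cosets of a subgroup of order at least $(\delta-o(1))(n-k)$.

All three main terms are sharp. Arithmetic progressions in $\Z$ give $k(n-k)+1$. The set $\{1,\ldots,q\}\times\Z_d\subseteq\Z\times\Z_d$ with $k<d$ gives $kn-(k-1)|H|$. Finally, let $V=\Z_2^r$ with $r$ large in terms of $k$, and let $A\subseteq\Z\times V$ consist of $\{0\}\times V$ and $k-2$ elements of $\{1\}\times V$. Then $H$ is trivial and $|k^\wedge A|=(k-1)|V|-1=kn-L(A)+O(k^2)$.

The exact bound $k(n-k)+1$ can fail even when $H$ is trivial: the set $\{0,1\}\times\Z_k\subseteq\Z\times\Z_k$ has only $k^2-k+2$ restricted sums. We do not determine the best lower order terms, so (\ref{main}) does not contain (\ref{DP}) or Wang's bound in their exact forms.

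For a finite group $G$, let $\rho^\wedge(G,n,k)$ be the minimum of $|k^\wedge A|$ over all $n$-subsets $A$ of $G$. For $d\geq1$, put
$$
\psi_d(n,k)=|\{(i,j):\,1\leq i\leq k<j\leq n,\ i\equiv j\ (\mathrm{mod}\ d)\}|
$$
and $u_d=d(\psi_d(n,k)+1)$. If $s,t\in[0,d)$ are the residues of $k$ and $n-k$ modulo $d$, a direct count gives
\begin{equation}\label{ud}
u_d=k(n-k)+d-\min\{st,\,(d-s)(d-t)\}.
\end{equation}
This is the size of the union of cosets which contains $k^\wedge A$ when $A$ fills, in order, a progression of cosets of a subgroup of order $d$. Bajnok \cite{Ba} used such sets to bound $\rho^\wedge$ from above in cyclic groups. We show that they give the right answer asymptotically, in every group.

\begin{theorem}\label{T2}
For every $\varepsilon\in(0,1)$ there is an $n_0$ with the following property. Let $G$ be a finite abelian group, let $n_0\leq n\leq|G|$ and $2\leq k\leq n/2$, and let $u$ be the minimum of $u_d$ over the divisors $d$ of $|G|$. Then
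$$
(1-\varepsilon)u\leq\rho^\wedge(G,n,k)\leq(1+\varepsilon)u.
$$
If moreover $k\leq\varepsilon n/4$ and $u\leq(1-\varepsilon)k(n-k)-|G[2]|$, then $\rho^\wedge(G,n,k)=u$.
\end{theorem}

When $k=o(n)$, the main point of the proof is that almost all elements of $A$ may be repeated without creating new sums, unless $k^\wedge A$ is already large. When $k$ is comparable with $n$, we either build up the sumset greedily or arrange $A$ in layers over a large subgroup. The greedy step is a form of the averaging argument of Erd\H os and Heilbronn \cite{EH} and Olson \cite{Ol}, which also underlies \cite{DGMS} and \cite{Gr}. Applying regularity to Cayley graphs follows Kr\'al', Serra and Vena \cite{KSV}, and a removal lemma is combined with Kneser's theorem in \cite{HR}.

\section{The proof of Theorem \ref{T1}}

Besides (\ref{Kneser}), (\ref{DGM}) and Szemer\'edi's regularity lemma, we use three standard results.
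\begin{itemize}
\item The Kemperman--Scherk theorem \cite{Ke}, iterated: if some element has exactly one representation in $X_1+\cdots+X_k$, then $|X_1+\cdots+X_k|\geq\sum|X_i|-k+1$.
\item The Pl\"unnecke--Ruzsa inequality \cite{TV}: if $|B+B|$ or $|B-B|$ is at most $\Lambda|B|$, then $|iB-jB|\leq\Lambda^{i+j}|B|$.
\item The Ruzsa--Szemer\'edi theorem \cite{RS}: a graph on $v$ vertices in which every edge lies in exactly one triangle has $o(v^2)$ edges.
\end{itemize}
We write $\Sigma W$ for the sum of the elements of $W$, and $K(P)$ for the subgroup generated by $P-P$.

Assume that Theorem \ref{T1} fails for some $\varepsilon$, and take a sequence of counterexamples with $n\to\infty$. We suppress the index and pass to subsequences freely. Asymptotic notation refers to this sequence, and assertions are meant for all sufficiently late terms. Put $C=k^\wedge A$. If $|H|\geq k$, then $|H|\min\{k,\mu_Q\}\geq k\mu_Q$ for $\mu_Q=|A\cap Q|$, and (\ref{DGM}) gives $|C|\geq kn-(k-1)|H|$. Hence
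\begin{equation}\label{standing}
|C|\leq kn,\qquad |H|<k\leq n/2.
\end{equation}
The lower bounds for $|C|$ obtained below use only (\ref{standing}).

We may assume that $k/n\to\alpha$, and that $k$ is constant or tends to infinity. Fix $\gamma>0$, small in terms of $\varepsilon$, and also in terms of $\alpha$ if $\alpha>0$. Implied constants may depend on $\gamma$ and on the sequence.

\begin{lemma}\label{step}
Let $P,S\subseteq G$ be finite with $|P|\geq2$. Put $K=K(P)$ and
$$
\sigma=\sum_{Q\in G/K}\min\{|Q\cap S|,\,|Q\setminus S|\}.
$$
Let $\kappa$ be a positive integer such that either $\kappa\leq|P-P|/2$, or $\kappa\leq2(|P+U|-|U|)$ for every finite proper subgroup $U$ of $K$. Then there are distinct $a,b\in P$ with
$$
|S+\{a,b\}|-|S|\geq\frac{\sigma\kappa}{2(\sigma+\kappa)}\geq\frac14\min\{\sigma,\kappa\}.
$$
\end{lemma}

\begin{proof}
Let $j\geq1$ and $U=\Stab(j(P-P))$. If $U\neq K$, then $P-P$ meets at least two cosets of $U$, so (\ref{Kneser}) bounds $|j(P-P)|$ from below by both $j|P-P|/2$ and $2j(|P+U|-|U|)$. Therefore $|j(P-P)|\geq\min\{|K|,j\kappa\}$.

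Assume $\sigma>0$. The function $\Delta(x)=|(S+x)\setminus S|$ is subadditive, and $|S+\{a,b\}|-|S|=\Delta(a-b)$. Let $\lambda$ be its maximum on $P-P$. For each coset $Q$, let $X_Q$ be the smaller of $Q\cap S$ and $Q\setminus S$, and put $s=\max|X_Q|$. Then $s\leq\sigma$, $2s\leq|K|$, and
$$
\Delta(x)=\sum_Q|(X_Q+x)\setminus X_Q|\qquad(x\in K).
$$
Choose distinct $x_1,\ldots,x_{2s}$ with $x_i\in\lceil i/\kappa\rceil(P-P)$. Since
$$
\sum_i|(X_Q+x_i)\cap X_Q|\leq|X_Q|^2\leq s|X_Q|,
$$
we obtain
$$
s\sigma\leq\sum_{i=1}^{2s}\Delta(x_i)\leq\lambda\sum_{i=1}^{2s}\lceil i/\kappa\rceil\leq\lambda\Big(2s+\frac{2s^2}{\kappa}\Big).
$$
The lemma follows from $s\leq\sigma$.
\end{proof}

By a \emph{step} we mean replacing $S$ by $S+\{a,b\}$ and the \emph{pool} $P$ by $P\setminus\{a,b\}$, with $a,b$ as in Lemma \ref{step}.

\begin{lemma}\label{fill}
Suppose that $k\to\infty$. Let $B\subseteq A$ with $|B|\asymp n$, and let $\kappa\leq N\leq kn$ be positive integers with $N/\kappa=o(k)$. Assume that

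{\rm(i)} $|B'-B'|\geq2\kappa$ whenever $B'\subseteq B$ and $|B'|\geq(1-\gamma)|B|$;

{\rm(ii)} $|j^\wedge R|\leq N$ whenever $j\leq k$, $R\subseteq B$ and $|R|\leq n/2$.

\noindent Then there are $R\subseteq B_1\subseteq B$ and $j=o(k)$ such that $|B\setminus B_1|=o(n)$, $|R|=o(n)$, and $j^\wedge R$ is a coset of $K(B_1)$. Consequently,
\begin{equation}\label{full}
i^\wedge B_1\text{ is a coset of }K(B_1)\quad\text{for }j\leq i\leq|B_1|-|R|.
\end{equation}
\end{lemma}

\begin{proof}
Put $t=\lceil n/k\rceil$, so that $\kappa/t\leq k^2$. A \emph{run} on a set $B'$ starts with a $t$-subset $S$ of $B'$ and the pool $B'\setminus S$, and then performs steps. The first run is on $B$, and each later run is on the pool left by the previous one. The estimates below hold as long as fewer than $\gamma|B|$ elements have been used, since (i) then permits the value $\kappa$ in Lemma \ref{step}. They show that this limit is never reached.

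Continue the first run while $|K(P)|>2N$. By (ii) we have $|S|\leq N$, so $\sigma=|S|$. Each step increases $|S|$ by at least $\min\{|S|,\kappa\}/4$. Hence the run ends after $O(N/\kappa+\log k)$ steps.

In a later run on $B'$, the group $K'=K(B')$ has order at most $2N$, and $S$ lies in one of its cosets. Stop with \emph{success} if $|S|>|K'|-t$, and otherwise with \emph{failure} if $K(P)\neq K'$. Until then,
$$
\sigma=\min\{|S|,\,|K'|-|S|\}\geq t.
$$
A step with $\sigma\geq\kappa$ adds at least $\kappa/4$ to $|S|$. Any other step multiplies $|S|<\kappa$ by at least $5/4$, or multiplies $|K'|-|S|<\kappa$ by at most $3/4$. So the run has $O(|K'|/\kappa+\log k)$ steps.

After a failure, start a new run. Each failure at least halves $|K'|$, and always $|K'|\geq|B|/2$. Thus some run succeeds after $O(\log k)$ failures. The total number of elements used is
$$
O\big(N/\kappa+(t+\log k)\log k\big)=o(n).
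$$
In the successful run, take $t$ further elements of the pool as one more summand. As $|S|+t>|K'|$, the resulting sumset is a coset of $K'$. Let $B_1=B'$, let $R$ consist of the elements used in this run, and let $j$ be the number of summands. Adding $i-j$ fixed elements of $B_1\setminus R$ gives (\ref{full}).
\end{proof}

\medskip\noindent
{\bf Case 1.} {\it $\Lambda\to\infty$, where $\Lambda=\min\{|B-B|/n:\,B\subseteq A,\ |B|\geq(1-\gamma)n\}$.}

\smallskip
If $B$ is obtained by deleting $k-2$ elements of $A$, then $C$ contains a translate of $2^\wedge B$, so $|2B|\leq(k+1)n$. By the Pl\"unnecke--Ruzsa inequality, $k$ cannot be bounded in the present case. Hence $k\to\infty$.

Apply Lemma \ref{fill} with $B=A$, $N=kn$ and $\kappa=\min\{\lfloor\Lambda n/2\rfloor,N\}$. Condition (ii) holds because a translate of $j^\wedge R$ lies in $C$. Put $K=K(B_1)$, and translate $A$ so that $B_1\subseteq K$. Then $|K|\geq\Lambda n$ and $i^\wedge B_1=K$ for $j\leq i\leq k$.

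Since $|K|>|H|$, there is a $k$-subset $W$ of $A$ with $\Sigma W+K\not\subseteq C$. Choose it with $|W\cap B_1|$ maximal. Necessarily $|W\cap B_1|<j$, so $W\setminus B_1$ contains distinct elements $w_1,\ldots,w_{k-j}$. No non-empty subset of these has its sum in $K$, since it could be exchanged for elements of $B_1$. Therefore the cosets
$$
w_1+\cdots+w_i+K=w_1+\cdots+w_i+(k-i)^\wedge B_1\qquad(0\leq i\leq k-j)
$$
are distinct. They lie in $C$, and so $|C|\geq(k-j)\Lambda n>kn$. This contradicts (\ref{standing}).

\medskip
From now on we have a set $A_0\subseteq A$ and a constant $\Lambda\geq1$ with
\begin{equation}\label{A0}
|A_0|\geq(1-\gamma)n,\qquad|A_0-A_0|\leq\Lambda n.
\end{equation}

\medskip\noindent
{\bf Case 2.} {\it {\rm(\ref{A0})} holds and $\alpha=0$.}

\begin{lemma}\label{repeat}
For all $\Lambda',\gamma>0$ there is $\theta>0$ with the following property. Every sufficiently large finite set $B$ with $|B-B|\leq\Lambda'|B|$ has a subset $B'$ such that $|B'|\geq(1-\gamma)|B|$ and
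$$
3B'\subseteq3^\wedge(B\setminus F)\quad\text{whenever }|F|\leq\theta|B|.
$$
\end{lemma}

\begin{proof}
Let $m=|B|$, and let $V_0,V_1,V_2,V_3$ be disjoint copies of $B,2B,3B,4B$. For $x\in V_{i-1}$ and $b\in B$, join $x$ to $x+b\in V_i$ by an edge labelled $b$. This graph has $v=O(m)$ vertices. Let $\rho>0$ be a small constant. By the regularity lemma, the vertices can be split into boundedly many nearly equal parts so that all but $c\rho v^2$ edges join two parts forming a $\rho$-regular pair of density at least $2\rho$. Here $c$ is absolute.

Call an edge between such parts $U,U'$ \emph{good} if each of its ends is adjacent to at least a proportion $\rho$ of the opposite part. Call all other edges \emph{bad}. There are at most $(c+1)\rho v^2$ bad edges, and we choose $\rho$ to make this at most $\gamma m^2/3$. Let $B'$ be the set of labels carried by fewer than $m/3$ bad edges. Then $|B\setminus B'|\leq\gamma m$.

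Let $z=b_1+b_2+b_3$ with $b_i\in B'$. The $m$ paths
$$
x,\quad x+b_1,\quad x+b_1+b_2,\quad x+z\qquad(x\in V_0)
$$
are disjoint, so one of them has only good edges. Let its middle vertices lie in the parts $U$ and $U'$. Then $x$ has at least $\rho|U|$ neighbours in $U$, and $x+z$ has at least $\rho|U'|$ neighbours in $U'$. By regularity, at least $\rho^3|U||U'|\gg m^2$ edges join these two neighbourhoods. They give distinct triples in $B^3$ with sum $z$. At most $3m$ such triples have a repeated entry, and at most $3|F|m$ meet $F$. The lemma follows.
\end{proof}

Applying Lemma \ref{repeat} twice, we get $A_2\subseteq A_1\subseteq A_0$ with $|A_2|\geq(1-3\gamma)n$ such that
$$
3A_2\subseteq3^\wedge(A_1\setminus F),\qquad3A_1\subseteq3^\wedge(A_0\setminus F)\qquad\text{for }|F|\leq2k.
$$
It follows that
\begin{equation}\label{jA2}
jA_2\subseteq j^\wedge(A\setminus F)\qquad\text{for }3\leq j\leq k,\ |F|\leq k.
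\end{equation}
Indeed, replace the summands three at a time by new elements of $A_1\setminus F$. If one or two summands remain, complete them to a triple with some of the new elements, and replace that triple by new elements of $A_0\setminus F$.

For two summands we have the weaker statement
\begin{equation}\label{Z}
|Z|=o(n),\qquad\text{where }Z=2A_2\setminus2^\wedge A_2.
\end{equation}
To see this, choose $Y\subseteq A_2$ so that $y\mapsto2y$ is a bijection from $Y$ to $Z$. If $y+y'=2y''$ with $y,y',y''\in Y$, then $y=y'$ by the definition of $Z$, and hence $y=y''$. On disjoint copies of $A_2$, $2A_2$ and $3A_2$, take the union of the triangles $\{x,x+y,x+2y\}$ with $x\in A_2$ and $y\in Y$. These triangles are edge-disjoint, and the graph has no others. It has $O(n)$ vertices, so the Ruzsa--Szemer\'edi theorem gives (\ref{Z}).

Form a sequence from $k$ copies of each element of $A_2$ and one copy of each element of $A\setminus A_2$. Let $T\supseteq C$ be the set of its $k$-term sums. If $T=C$, then (\ref{DGM}) gives
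$$
|C|\geq k|A_2|-(k-1)|H|.
$$
Otherwise take $z\in T\setminus C$. By (\ref{jA2}), every representation of an element of $T\setminus C$ has exactly two terms from $A_2$, and these are equal. Write $z=2a+w_1+\cdots+w_{k-2}$ with $a\in A_2$ and distinct $w_i\in A\setminus A_2$. Put
\begin{gather*}
X_i=A_2\cup\{w_i\}\quad(1\leq i\leq k-2),\qquad X_{k-1}=A_2,\\
X_k=\{a\}\cup\{b\in A_2:\,2b\neq2a\}.
\end{gather*}
Then $z$ has exactly one representation in $X=X_1+\cdots+X_k$. The Kemperman--Scherk theorem yields $|X|\geq k|A_2|-L(A)$. Also $X\setminus C\subseteq w_1+\cdots+w_{k-2}+Z$. So in either case
$$
|C|\geq(1-3\gamma)kn-\max\{(k-1)|H|,L(A)\}-o(n),
$$
which implies (\ref{main}).

\medskip\noindent
{\bf Case 3.} {\it {\rm(\ref{A0})} holds and $\alpha>0$.}

\smallskip
We first set aside a reserve of elements, which will rule out very large subgroups. Put $\eta=\gamma/(2\Lambda)$. Starting from $B=A_0$, delete at most $\eta n$ elements so as to make $K(B)$ smaller, and repeat while this is possible. After $t$ deletions, $A_0$ meets at least $t+1$ cosets of $K(B)$, so
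$$
(t+1)|B|\leq|A_0-B|\leq\Lambda n.
$$
For $t\leq2\Lambda$ we have $|B|\geq(1-2\gamma)n>n/2$, and hence $t+1<2\Lambda$. So the process stops at a set $A^*$ with $|A^*|\geq(1-2\gamma)n$. Translate $A$ so that $A^*\subseteq G^*=K(A^*)$. Every coset of a proper subgroup of $G^*$ misses more than $\eta n$ elements of $A^*$.

Let $\ell=\lfloor\gamma n/2\rfloor$. There is a set $R_0\subseteq A^*$ of $2\ell$ elements such that every coset $Q$ of a proper subgroup of $G^*$ of order at most $n^2$ satisfies
\begin{equation}\label{R0}
|R_0\setminus Q|\geq\eta\ell.
\end{equation}
Indeed, by Hoeffding's inequality a random $R_0$ violates (\ref{R0}) for a given $Q$ with probability at most $e^{-cn}$, for a constant $c>0$. A non-empty set $A^*\cap Q$ is the intersection of $A^*$ with the smallest coset containing a suitable set of at most $1+2\log_2n$ of its elements. So there are only $e^{O(\log^2n)}$ conditions to meet.

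Put $A^\circ=A^*\setminus R_0$, so that $|A^\circ|\geq(1-3\gamma)n$. Call a sumset $j^\wedge R$ \emph{admissible} if
$$
R\subseteq A^\circ,\qquad0\leq j\leq k-3\gamma n,\qquad0\leq|R|-j\leq n-k-3\gamma n.
$$
In that case $C$ contains a translate of $j^\wedge R+\ell^\wedge R_0$, and so a translate of $j^\wedge R$.

\begin{lemma}\label{large}
Let $M=3/(\eta\gamma)$. No admissible sumset contains a coset of a subgroup of order greater than $Mn$.
\end{lemma}

\begin{proof}
Suppose that $g+K\subseteq j^\wedge R$ with $|K|>Mn$. Let $Y=g+K+\ell^\wedge R_0\subseteq G^*$ and $U=\Stab(Y)\supseteq K$. Then $|U|\leq|Y|\leq|C|<n^2$.

Suppose that $U\neq G^*$. By (\ref{R0}) we have $\sum_{Q\in G/U}\min\{\ell,|R_0\cap Q|\}\geq\ell+\eta\ell$. Applying (\ref{DGM}) in $G/K$, we get $|Y|\geq\eta\ell|U|>n^2$, which is impossible.

Thus $Y=G^*$. Adding fixed elements of $A^*\setminus(R\cup R_0)$, we see that $i^\wedge A^*=G^*$ for $k-2\gamma n\leq i\leq k$. Every $k$-subset of $A$ has at least $k-2\gamma n$ elements in $A^*$, so $C+G^*=C$. Then $|H|\geq|A^*|>k$, contrary to (\ref{standing}).
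\end{proof}

After passing to a subsequence, one of the next two subcases occurs.

\medskip\noindent
{\bf Case 3a.} {\it For each fixed $\beta>0$, eventually no coset of a subgroup of order at most $n/\beta$ contains $\beta n$ elements of $A^\circ$.}

\smallskip
Let $P\subseteq A^\circ$ with $|P|\geq2\gamma n$. Then $|K(P)|/n\to\infty$ uniformly in $P$. Also $|P+U|-|U|\geq|P|-\gamma n$ for every finite proper subgroup $U$ of $K(P)$. For $|U|\geq n$ this holds because $P$ meets two cosets of $U$. For $|U|<n$ it holds because each coset contains at most $\gamma n$ elements of $P$. Hence we may take $\kappa=2\lceil|P|-\gamma n\rceil$ in Lemma \ref{step}. This has two consequences.

First, as long as $|S|\leq2n/\gamma$ we have $\sigma=|S|$, and a step multiplies $|S|$ by at least $1+\gamma^2/4$. So from $S=\{0\}$ and any pool of at least $3\gamma n$ elements of $A^\circ$, we reach $|S|>2n/\gamma$ in $O(\log n)$ steps. Secondly, a step with $\sigma\geq2n/\gamma$ increases $|S|$ by at least
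$$
\frac\kappa2-\frac{\kappa^2}{2\sigma}\geq|P|-2\gamma n.
$$

Now perform $k'=\lfloor k-4\gamma n\rfloor$ steps, starting from $S=\{0\}$ and $P=A^\circ$. The pool always has at least $5\gamma n$ elements. Suppose that at some moment $\sigma<2n/\gamma<|S|$. Then some coset $Q$ of $K(P)$ has $|Q\setminus S|<2n/\gamma$. Starting afresh with the pool $P$, we obtain in $O(\log n)$ steps a set $S'$ of more than $2n/\gamma$ elements, lying in one coset of $K(P)$. Then $S+S'$ contains a whole coset of $K(P)$. But $S+S'$ lies in an admissible sumset, contrary to Lemma \ref{large}.

So $\sigma\geq2n/\gamma$ in all but the first $O(\log n)$ steps. The final set $S$ lies in an admissible sumset, and therefore
\begin{equation}\label{3a}
|C|\geq\sum_{i=0}^{k'-1}\big((1-5\gamma)n-2i\big)-O(n\log n)\geq k(n-k)-7\gamma n^2.
\end{equation}
As $kn\sim\alpha n^2$, this implies (\ref{main}).

\medskip\noindent
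{\bf Case 3b.} {\it Some set $B\subseteq A^\circ$ with $|B|\asymp n$ lies in a coset of a subgroup of order $O(n)$.}

\smallskip
Lemma \ref{fill} applies to any such $B$, with $N=|K(B)|$ and $\kappa=\lfloor|B|/4\rfloor$. It gives $B_1$ and $R_1$ such that $K_1=K(B_1)$ has order $\asymp n$, $|R_1|=o(n)$, and some $j^\wedge R_1$ is a coset of $K_1$. Since $|A^\circ-B_1|\leq\Lambda n$, the set $A^\circ$ meets boundedly many cosets of $K_1$. We may assume that a fixed number of them, say $x_1+K_1,\ldots,x_s+K_1$, contain $\asymp n$ elements of $A^\circ$ each, and that the others contain $o(n)$ in total.

Next we enlarge $K_1$ so as to remove bounded torsion. Define $\varphi:\Z^s\to G/K_1$ by $\varphi(\xi)=\sum\xi_ix_i+K_1$. By a diagonal argument, we may assume that each $\xi$ with $\sum\xi_i=0$ satisfies either $\varphi(\xi)=0$ for all late terms, or $\varphi(\xi)\neq0$ for all late terms. The vectors of the first kind form a subgroup $\mathcal L$. It is finitely generated, so eventually $\varphi(\mathcal L)=0$. Put
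$$
\mathcal L'=\{\xi\in\Z^s:\,q\xi\in\mathcal L\text{ for some }q\geq1\}.
$$
Then $\mathcal L'/\mathcal L$ is finite and $\Z^s/\mathcal L'$ is torsion-free. Define $K$ by $K/K_1=\varphi(\mathcal L')$, and put $d=|K|\asymp n$.

Choose representatives $\xi$ for $\mathcal L'/\mathcal L$, with all $|\xi_i|$ at most an integer constant $c$. Enlarge $R_1$ to $R_2$ by adding $2c$ elements of $A^\circ$ from each $x_i+K_1$. By using $c+\xi_i$ of the new elements in the $i$-th coset, we see that
\begin{equation}\label{R2}
|R_2|=o(n),\qquad\text{and some }j^\wedge R_2\text{ contains a coset of }K.
\end{equation}

Let $A'$ be the set of elements of $A^\circ\setminus R_2$ lying in $\bigcup(x_i+K_1)$. Let $P\subseteq A'$ have at most one element in each coset of $K$, and let $U\supseteq K$ be a subgroup with $|U|\leq Mn$. We claim that
\begin{equation}\label{layer}
|i^\wedge P+U|\geq\big(i(|P|-i)+1\big)|U|\qquad(0\leq i\leq|P|).
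\end{equation}
Send each element of $P$ to the basis vector of $\Z^s$ indexing its $K_1$-coset. These vectors are distinct in the torsion-free group $\Z^s/\mathcal L'$. Ordering that group and raising one summand at a time, we find $i(|P|-i)+1$ distinct sums of $i$ distinct vectors. The difference of two such sums is one of finitely many vectors $\xi\notin\mathcal L'$ with $\sum\xi_i=0$. Since $[U:K_1]$ is bounded, $\varphi(\xi)\in U/K_1$ would imply $\varphi(q\xi)=0$ for a fixed $q\geq1$. This is false for late terms, and (\ref{layer}) follows.

For each coset $Q$ of $K$ meeting $A'$, apply Lemma \ref{fill} to $A'\cap Q$. We obtain a set $B_Q\subseteq A'\cap Q$, which we call a \emph{class}, and a subgroup $K_Q=K(B_Q)\subseteq K$ for which (\ref{full}) holds. The union $A''$ of the classes has at least $(1-4\gamma)n$ elements. Put $\gamma'=4\gamma/\alpha$.

\begin{lemma}\label{layers}
Colour $A''$ with at most $k+o(n)$ red elements and at most $n-k+o(n)$ blue elements. Split $A''$ into $d$ possibly empty layers, each containing at most one element of each class. If $\Pi$ is the number of red--blue pairs sharing a layer, then
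$$
|C|\geq(1-\gamma')d\,\Pi-O(n).
$$
\end{lemma}

\begin{proof}
Sort the layers into types according to their numbers of red and blue elements. There are boundedly many types. Keep a proportion $1-\gamma'$ of the layers of each type, rounded down. Let the remaining layers be $P_i$, with $k_i$ red elements in $P_i$. Together they have at most $k-4\gamma n+o(n)$ red and at most $n-k-4\gamma n+o(n)$ blue elements. By (\ref{R2}), some set
$$
Y=g+K+\sum_ik_i^\wedge P_i
$$
lies in an admissible sumset. Lemma \ref{large} shows that $U=\Stab(Y)$ has order at most $Mn$. So (\ref{Kneser}) and (\ref{layer}) give
$$
|C|\geq|Y|\geq|U|\sum_ik_i(|P_i|-k_i)\geq d\big((1-\gamma')\Pi-O(1)\big).\qedhere
$$
\end{proof}

It remains to choose the colours and the layers. Given a $k$-subset $W$ of $A$, colour $A''\cap W$ red and the rest of $A''$ blue. We shall alter this colouring, changing the total number of red elements by only $o(n)$. If $r$ and $b$ are the final numbers of red and blue elements, then
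$$
r\leq k+o(n),\qquad rb\geq k(n-k)-4\gamma n^2-o(n^2).
$$
We make two observations.
\begin{itemize}
\item Suppose that $\Sigma W+U\not\subseteq C$ for a subgroup $U$. By (\ref{full}), every class with $K_Q\supseteq U$ has only $o(n)$ elements of one of the two colours. We recolour these, making the class monochromatic.
\item Suppose that a class is placed in distinct layers uniformly at random, independently of the other classes. Then each of its elements shares a layer with a given element of another class with probability $1/d$.
\end{itemize}

Assume first that $|B_Q|\leq|H|$ whenever $K_Q\neq K$. If $d\leq|H|$, take any $W$. Otherwise $K\not\subseteq H$, and we take $W$ with $\Sigma W+K\not\subseteq C$. After recolouring, every class containing both colours has at most $|H|$ elements. So at most $r|H|$ red--blue pairs lie within classes. Placing all classes at random, we find an arrangement with $d\,\Pi\geq rb-r|H|$.

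Otherwise, let $B_{Q_0}$ be a largest class with $K_{Q_0}\neq K$. Then
$$
|H|<|B_{Q_0}|\leq|K_{Q_0}|\leq d/2.
$$
Take $W$ with $\Sigma W+K_{Q_0}\not\subseteq C$. After recolouring, $B_{Q_0}$ and all classes with $K_Q=K$ are monochromatic. Recolour the remaining classes, keeping their total number of red elements, so that at most one class has both colours. If there is no such class, random placement gives $d\,\Pi\geq rb$.

If there is one, call it $B_{Q_1}$; then $|B_{Q_1}|\leq|B_{Q_0}|\leq d/2$. By symmetry, suppose that $B_{Q_0}$ is blue and that $B_{Q_1}$ has $r_1$ red elements. Place these red elements in layers occupied by $B_{Q_0}$, and the blue elements of $B_{Q_1}$ in further distinct layers. This contributes $dr_1$ to $d\,\Pi$, which is at least the number of all red--blue pairs in $B_{Q_0}\cup B_{Q_1}$. Placing the other classes at random, we again obtain $d\,\Pi\geq rb$.

In all cases Lemma \ref{layers} gives
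$$
|C|\geq k(n-k)-k|H|-(\gamma'+5\gamma)n^2.
$$
Since $|H|<n$ and $\gamma$ is small in terms of $\varepsilon$ and $\alpha$, this implies (\ref{main}). Thus no sequence of counterexamples exists.
\qed

\section{The proof of Theorem \ref{T2}}

The sum $\sum_{0\leq i<x}\lfloor i/d\rfloor$ counts the pairs of congruent integers modulo $d$ among $x$ consecutive integers. Therefore
\begin{equation}\label{psi}
\psi_d(n,k)=\sum_{i=n-k}^{n-1}\lfloor i/d\rfloor-\sum_{i=0}^{k-1}\lfloor i/d\rfloor.
\end{equation}
In particular, if $d\geq k$ and $n=qd+r$ with $0\leq r<d$, then
\begin{equation}\label{udbig}
u_d=d\big(k(q-1)+\min\{k,r\}+1\big).
\end{equation}
If $d<k$, then (\ref{ud}) gives
\begin{equation}\label{udsmall}
u_d>k(n-k)-k^2/4\geq3kn/8.
\end{equation}

First we prove the upper bound. Let $u=u_d$, and let $K$ be a subgroup of order $d$. As in \cite{EKP}, write $G/K$ as a product of cyclic groups and number its elements $0,1,2,\ldots$ in mixed radix notation. The number of a sum is then at most the sum of the numbers. Fill the cosets in this order until $n$ elements have been taken. By (\ref{psi}),
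\begin{equation}\label{up1}
\rho^\wedge(G,n,k)\leq u+d\sum_{i=0}^{k-1}\lfloor i/d\rfloor.
\end{equation}
The right side equals $u$ if $d\geq k$, and is always at most $u+k^2/2$.

If $d<k$, we use a second construction as well. Let $K'\supseteq K$ be maximal among the subgroups of order at most $n$, and put $d'=|K'|$. If $K'=G$, then $\rho^\wedge\leq n$. Otherwise take $g\notin K'$. Its order modulo $K'$ exceeds $n/d'$, so we may fill $K',\,g+K',\,2g+K',\ldots$ in turn with $n$ elements. By (\ref{psi}), this gives $\rho^\wedge\leq u_{d'}$. Replacing $d$ by its multiple $d'$ does not decrease any of $s$, $t$, $d-s$, $d-t$ in (\ref{ud}). So $u_{d'}\leq u+n$. Together with (\ref{udsmall}) and (\ref{up1}), this shows that
$$
\rho^\wedge(G,n,k)\leq u+\min\{k^2/2,\,n\}=(1+O(n^{-1/2}))u.
$$

Next we prove the lower bound. Let $C=k^\wedge A$ and $H=\Stab(C)$. Suppose that $|H|\geq k$. By concavity, the sum in (\ref{DGM}) is least when $A$ consists of full cosets of $H$ and part of one more. So (\ref{udbig}) gives
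\begin{equation}\label{bigH}
|H|\geq k\quad\Longrightarrow\quad|C|\geq u_{|H|}\geq u.
\end{equation}
Now take a sequence of sets with $n\to\infty$ and $|C|<(1-\varepsilon)u$. Since $u\leq u_1\leq kn$, condition (\ref{standing}) holds. Hence the arguments of Section 2 apply, and Case 1 cannot occur.

In Case 2, (\ref{jA2}) and (\ref{Z}) give $|C|\geq|kA_2|-o(n)$, and the error is $o(|C|)$ because $|C|>n-k$. Let $K=\Stab(kA_2)$, $d=|K|$ and $qd=|A_2+K|$. If $d\leq\sqrt\gamma\,n$, then (\ref{Kneser}) gives $|kA_2|\geq(1-4\sqrt\gamma)kn$. If $d>\sqrt\gamma\,n$ and $qd\geq n$, then (\ref{Kneser}) and (\ref{udbig}) give $|kA_2|\geq u_d$. Both are impossible for small $\gamma$. Thus $d>\sqrt\gamma\,n$, and $r=n-qd$ satisfies $1\leq r\leq3\gamma n<d$. Each coset of $K$ meeting $A_2$ contains at least $(1-3\sqrt\gamma)d$ elements of $A_2$.

Choose $r'=\min\{r,k-1\}$ distinct elements $w_i\in A\setminus(A_2+K)$, and put
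$$
Y=K+(k-r')A_2+\sum_{i=1}^{r'}(A_2\cup\{w_i\}).
$$
Every coset of $K$ in $Y$ is represented with at least one summand from $A_2$. Make the other summands distinct, keeping them in their cosets, and let this one vary in its coset. We obtain
$$
|C|\geq(1-3\sqrt\gamma-o(1))|Y|.
$$
Let $U=\Stab(Y)\supseteq K$. If $A_2+U\neq A_2+K$, then $|A_2+U|\geq(q+1)d>n$, so (\ref{Kneser}) and (\ref{udbig}) give $|Y|\geq u_{|U|}$. Otherwise $U$ stabilizes $kA_2$, so $U=K$ and
$$
|Y|\geq d\big(k(q-1)+r'+1\big).
$$
This equals $u_d$ if $r\leq k-1$, and equals $kqd\geq k|A_2|$ otherwise. In all cases $|Y|\geq(1-3\gamma)u$, a contradiction.

In Case 3, Theorem \ref{T1} gives $|C|\geq k(n-k)-k|H|-o(n^2)$, while (\ref{DGM}) gives $|C|\geq(n-k)|H|\geq k|H|$. Adding these, we get $|C|\geq\alpha n^2/5$. So $u-|C|>\varepsilon\alpha n^2/5$, and it suffices to show that
\begin{equation}\label{last}
|C|\geq u-(\gamma'+8\gamma)n^2.
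\end{equation}
In Case 3a this follows from (\ref{3a}). In Case 3b, the set $C$ contains a coset of the subgroup $K$ of order $d$. If $d>n$, then $|C|\geq d=u_d$. If $d\leq n$, list $A''$ class by class, deal it cyclically into the $d$ layers, and colour the first $k$ elements red. Since each class has at most $d$ elements, Lemma \ref{layers} applies, with
$$
\Pi=\psi_d(|A''|,k)\geq\psi_d(n,k)-4\gamma n\lceil k/d\rceil.
$$
Hence $d\,\Pi\geq u_d-d-6\gamma n^2$, and (\ref{last}) follows. This proves the lower bound.

Finally, suppose that $k\leq\varepsilon n/4$ and $u\leq(1-\varepsilon)k(n-k)-|G[2]|$. By (\ref{udsmall}), the minimum $u$ is attained at some $d\geq k$, so (\ref{up1}) gives $\rho^\wedge\leq u$. Conversely, let $|A|=n$. If $|H|\geq k$, then $|C|\geq u$ by (\ref{bigH}). If $|H|<k$, then Theorem \ref{T1}, with $\varepsilon/4$ in place of $\varepsilon$, gives
$$
|C|\geq k(n-k)-k^2-|G[2]|-\varepsilon kn/4\geq(1-\varepsilon)k(n-k)-|G[2]|\geq u.
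$$
\qed

\begin{thebibliography}{99}

\bibitem{Ba} B. Bajnok, {\it On the minimum size of restricted sumsets in cyclic groups}, arXiv:1305.2141.

\bibitem{DGM} M. DeVos, L. Goddyn and B. Mohar, {\it A generalization of Kneser's addition theorem}, Adv. Math. {\bf 220} (2009), 1531--1548.

\bibitem{DGMS} M. DeVos, L. Goddyn, B. Mohar and R. \v S\'amal, {\it A quadratic lower bound for subset sums}, Acta Arith. {\bf 129} (2007), 187--195.

\bibitem{DH} J. A. Dias da Silva and Y. O. Hamidoune, {\it Cyclic spaces for Grassmann derivatives and additive theory}, Bull. London Math. Soc. {\bf 26} (1994), 140--146.

\bibitem{DuP} S. Du and H. Pan, {\it The restricted sumsets in finite abelian groups}, arXiv preprint, 2024.

\bibitem{EKP} S. Eliahou, M. Kervaire and A. Plagne, {\it Optimally small sumsets in finite abelian groups}, J. Number Theory {\bf 101} (2003), 338--348.

\bibitem{EH} P. Erd\H os and H. Heilbronn, {\it On the addition of residue classes mod $p$}, Acta Arith. {\bf 9} (1964), 149--159.

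\bibitem{Gr} S. Griffiths, {\it Asymptotically tight bounds on subset sums}, Acta Arith. {\bf 138} (2009), 53--72.

\bibitem{HR} D. Han and Y. Ren, {\it When do restricted sumsets cover a finite abelian group?}, arXiv:2610.14496.

\bibitem{Ka} G. K\'arolyi, {\it The Erd\H os--Heilbronn problem in abelian groups}, Israel J. Math. {\bf 139} (2004), 349--359.

\bibitem{Ke} J. H. B. Kemperman, {\it On complexes in a semigroup}, Indag. Math. {\bf 18} (1956), 247--254.

\bibitem{Kn} M. Kneser, {\it Absch\"atzung der asymptotischen Dichte von Summenmengen}, Math. Z. {\bf 58} (1953), 459--484.

\bibitem{KSV} D. Kr\'al', O. Serra and L. Vena, {\it A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A {\bf 116} (2009), 971--978.

\bibitem{Le} V. F. Lev, {\it Three-fold restricted set addition in groups}, European J. Combin. {\bf 23} (2002), 613--617.

\bibitem{Ol} J. E. Olson, {\it An addition theorem modulo $p$}, J. Combin. Theory {\bf 5} (1968), 45--52.

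\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, {\it Triple systems with no six points carrying three triangles}, Colloq. Math. Soc. J\'anos Bolyai {\bf 18} (1978), 939--945.

\bibitem{TV} T. Tao and V. H. Vu, {\it Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Wa} Y. Wang, {\it On three conjectures of Lev on restricted sumsets}, arXiv:2612.06900.

\end{thebibliography}

\end{document}
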